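\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{empheq}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Q}{\mathscr{Q}_3}
\newcommand{\Qq}{\mathscr{Q}_3^{(2)}}
\newcommand{\Ql}{\mathscr{Q}_3^{(1)}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short existence proof for the\\ normal fluid-condensate system in a Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Cort\'es and Escobedo on global weak
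radial solutions of a kinetic system for a Bose gas with a condensate, including
the conservation laws and the moment estimates. Only the normal fluid is
constructed, by a single approximation. The condensate is recovered from a
one-sided Lipschitz bound on the square root of the mass. One constant, which
appears to be misprinted in the original statement, is taken with the value given
by the original proof, and that value is improved.
\end{abstract}

\section{Introduction}

This article is about the Cauchy problem, with radially symmetric data, for the system
\begin{empheq}[left=\empheqlbrace]{align}
&\partial_tF(t,p)=n(t)I_3(F(t))(p), && t>0,\ p\in\RR^3,\label{PA}\\
&n'(t)=-n(t)\int_{\RR^3}I_3(F(t))(p)\,dp, && t>0.\label{PB}
\end{empheq}
With $F=F(t,p)$ and $F_\ell=F(t,p_\ell)$, the collision integral is
\begin{align*}
I_3(F)(p)&=\iint\big[R(p,p_1,p_2)-R(p_1,p,p_2)-R(p_2,p_1,p)\big]\,dp_1dp_2,\\
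R(p,p_1,p_2)&=\delta(|p|^2-|p_1|^2-|p_2|^2)\,\delta(p-p_1-p_2)\\
&\qquad\times\big[F_1F_2-F(1+F_1+F_2)\big].
\end{align*}
The unknown $F$ is the momentum distribution of the normal fluid in a homogeneous
dilute gas of bosons, and $n$ is the density of the condensate. The system models
their exchange of particles near the critical temperature. Cort\'es and Escobedo
\cite{CE} proved that it has global weak solutions, and our purpose is to give a
simpler proof of their theorem.

\subsection{The Nordheim equation and related models}

Without a condensate, the gas is described by the Nordheim equation. Lu \cite{Lu1}
constructed its radial measure solutions, and Escobedo and Vel\'azquez \cite{EV}
showed that bounded data may produce a Dirac mass at the origin in finite time.
One arrives at \eqref{PA}, \eqref{PB} by retaining only the collisions in which
this mass takes part (cf.\ \cite{ZNG,Spohn,CE}).

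The quadratic part of $I_3$ also occurs in wave turbulence. For that part alone,
global measure solutions are due to Kierkels and Vel\'azquez \cite{KV}. Existence
results for other models of a gas coupled to a condensate are found in
\cite{Nouri,AN,AGT}, and the linearized problem near the critical temperature is
studied in \cite{Esc}. For Theorem \ref{main} below, the only earlier proof that we
know is the one in \cite{CE}.

\subsection{The term $I_3$ in radial variables}

We write $\pair{\varphi}{G}=\int\varphi\,dG$ and $M_\alpha(G)=\pair{x^\alpha}{G}$.
The set of positive measures on $[0,\infty)$ with $M_0+M_\alpha<\infty$ is denoted
$\MM_+^\alpha$. A map $t\mapsto G(t)$ is continuous in $\MM_+^\alpha$ if
$(1+x^\alpha)G(t)$ is narrowly continuous. The space $C^1_b$ consists of the $C^1$
functions on $[0,\infty)$ that are bounded together with their derivative.

In the variable $x=|p|^2$, the pair $(F,n)$ is represented by the measure
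\[
G(t)=n(t)\delta_0+g(t),\qquad F(t,p)=|p|^{-1}g(t,|p|^2),
\]
where $g(t)$ is a measure on the open half line $(0,\infty)$. Up to a constant
factor, absorbed in the time variable, the weak form of the collision term is
$\Q=\Qq-\Ql$, where
\begin{align*}
\Qq(\varphi,g)&=\iint_{(0,\infty)^2}\frac{\Lambda(\varphi)(x,y)}{\sqrt{xy}}\,dg(x)\,dg(y),\\
\Ql(\varphi,g)&=\int_{(0,\infty)}\frac{\mathcal L_0(\varphi)(x)}{\sqrt x}\,dg(x),\\
\Lambda(\varphi)(x,y)&=\varphi(x+y)+\varphi(|x-y|)-2\varphi(\max\{x,y\}),\\
\mathcal L_0(\varphi)(x)&=x\big(\varphi(0)+\varphi(x)\big)-2\int_0^x\varphi(y)\,dy.
\end{align*}
Both $\Lambda$ and $\mathcal L_0$ vanish on affine functions.

\begin{definition}[Weak radial solution, \cite{CE}]\label{def}
A map $G=n\delta_0+g$ from $[0,\infty)$ to $\MM_+^1$ defines a weak radial solution
$(F,n)$ of \eqref{PA}, \eqref{PB} on $(0,\infty)$ if $M_0(G)+M_1(G)$ is bounded,
$t\mapsto\pair{\varphi}{G(t)}$ is locally Lipschitz on $[0,\infty)$ for each
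$\varphi\in C^1_b$, and for a.e.\ $t>0$,
\begin{equation}\label{weak}
\frac{d}{dt}\pair{\varphi}{G(t)}=n(t)\,\Q(\varphi,g(t))\qquad\forall\varphi\in C^1_b.
\end{equation}
\end{definition}

\subsection{Main result}

The following constants are used throughout. For $\alpha>1$,
\begin{equation}\label{bc}
b_\alpha=\begin{cases}\alpha(\alpha-1)&\text{if }2<\alpha<3,\\
2^\alpha-2&\text{otherwise,}\end{cases}
\qquad c_\alpha=\frac{\alpha-1}{\alpha+1}
\end{equation}
(the two formulas for $b_\alpha$ agree at $\alpha=2$ and $\alpha=3$), and for $\alpha\ge3$,
\begin{equation}\label{tqK}
\theta=\frac{\alpha-3}{\alpha-1},\qquad q=2(\alpha-1),\qquad K_\alpha=2^\theta(2^\alpha-2).
\end{equation}
A datum with zero energy is a multiple of $\delta_0$ and is a stationary solution,
so we assume that the energy is positive.

\begin{theorem}[Existence result]\label{main}
Let $G_0=n_0\delta_0+g_0\in\MM_+^1$ with $n_0=G_0(\{0\})>0$, and let $N=M_0(G_0)$,
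$E=M_1(G_0)>0$. The system \eqref{PA}, \eqref{PB} has a weak radial solution on
$(0,\infty)$ with $G(0)=G_0$ and
\begin{equation}\label{cont}
G\in C\big([0,\infty),\MM_+^1\big)\cap C\big((0,\infty),\MM_+^\alpha\big)
\qquad\forall\alpha\ge1.
\end{equation}
It has the following properties, where $\tau(t)=\int_0^tG(s,\{0\})\,ds$.
\begin{enumerate}[(i)]
\item $M_0(G(t))=N$ and $M_1(G(t))=E$ for all $t\ge0$.
\item If $\alpha\ge3$ and $M_\alpha(G_0)<\infty$, then for all $t>0$,
\[
M_\alpha(G(t))\le\Big(M_\alpha(G_0)^{\frac2{\alpha-1}}
+\alpha2^{\alpha-1}E^{\frac{\alpha+1}{\alpha-1}}\tau(t)\Big)^{\frac{\alpha-1}2}.
\]
\item If $\alpha\ge3$ and $C\ge C_*:=E\,(K_\alpha E/c_\alpha)^{q/5}$, then for all $t>0$,
\[
M_\alpha(G(t))\le\frac{C}{\big(1-e^{-\gamma\tau(t)}\big)^{2(\alpha-1)}},
\qquad\gamma=\frac1{2(\alpha+1)}\Big(\frac CE\Big)^{\frac1{2(\alpha-1)}}.
\]
\item If $\alpha\in(1,3]$ and $E>(b_\alpha/c_\alpha)^{2/3}N^{5/3}$, then
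$M_\alpha(G(t))$ is strictly decreasing on $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{constants}
This is the existence theorem of \cite[Section 1.4]{CE}, with the same hypotheses
and the same constants in (ii) and (iv). In (iii), that paper takes for $C$ the
positive root of
\begin{equation}\label{root}
\kappa\,2^{\alpha-2}(\alpha+1)E^{\frac{2\alpha+3}{2(\alpha-1)}}(1+C)
=C^{\frac{2\alpha-1}{2(\alpha-1)}}.
\end{equation}
Its proof gives $\kappa=\alpha$, as one sees by dividing the two constants $C_1$ and
$C_2$ of \cite[Section 3.4]{CE}. Its statement has $\kappa=1$, which appears to be a
misprint. By Lemma \ref{compare}, the root is at least $C_*$ for every $\kappa\ge2$,
so (iii) contains and sharpens the estimate proved in \cite{CE}. By the same lemma,
(iii) also contains the printed value $\kappa=1$ whenever $\alpha\ge4$ or $E\ge1/3$.
In the remaining case, $3\le\alpha<4$ and $E<1/3$, the value $\kappa=1$ is not
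proved in \cite{CE}, and we do not claim it.
\end{remark}

\subsection{Some arguments of the proof}

As in \cite{CE}, the factor $n(t)$ is removed by taking $\tau$ as time variable. We
then leave the origin out of the construction. With
$\TT=\{\varphi\in C^1_b:\varphi(0)=0\}$, we look for positive measures $u(\tau)$ on
$(0,\infty)$ such that
\begin{equation}\label{red}
\frac{d}{d\tau}\pair{\varphi}{u(\tau)}=\Q(\varphi,u(\tau))\quad\forall\varphi\in\TT,
\qquad u(0)=g_0,
\end{equation}
and we define the condensate at the end as $N-M_0(u)$. That conservation of mass
can replace the equation at the origin was observed in \cite{Lu2} and \cite{CE}.
The proof is shortened in three places.

First, we cut off the quadratic term only, and measure $u$ by its energy. The
collision rate is then bounded in terms of a conserved quantity, and one
application of the contraction principle gives a positive solution for all times.
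The smoothing of the data, the $L^\infty$ estimates and the continuation argument
of \cite{CE} are not needed.

Second, the linear term, which produces the moments, is left intact. Hence (ii)
and (iii) already hold for the approximations, and conservation of energy in the
limit follows from (iii). In \cite{CE} this takes two successive limits, a separate
argument for the energy, and a justification of the test function $x^\alpha$.

Third, $\sqrt{M_0(u)}$ grows with slope at most $\sqrt E/2$ between \emph{any} two
times. In \cite{CE} such a bound is used from time zero, for a measure that includes
the origin, to get compactness. For $u$ it also shows that the change of time is
global. It thus replaces the two auxiliary measures $h$ and $H$ of \cite{CE}, the
study of the one-sided limits of their atoms, and the exponential lower bound on $n$.

The general tools are classical. Writing a kinetic equation as
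$u'=\lambda(P(u)-u)$ goes back to Wild \cite{Wild}. Cutoff equations are solved
directly in spaces of measures in \cite{Norris,KV,LL}, among other works. The
continuity of the quadratic kernel and the use of convex or concave test functions
are in \cite{KV,CE}. Moment production by a differential inequality follows
\cite{Wennberg,Bobylev}, and the interpolation of moments, in particular the
computation for (iv), follows \cite{CE}. No result of these papers is assumed.

Section \ref{Sweak} contains two properties of the weak formulation. We solve
\eqref{red} in Section \ref{Su} and prove Theorem \ref{main} in Section \ref{SG}.
An inequality for powers and the comparison of constants are in the Appendix.

\section{On the weak formulation}\label{Sweak}

Vague convergence always means convergence against $C_c((0,\infty))$. Moments of
positive measures are lower semicontinuous for it. For $\varphi\in C^1_b$ and
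$0<y\le x$ we have $\Lambda(\varphi)=\int_0^y(\varphi'(x+s)-\varphi'(x-s))\,ds$, and so
\begin{equation}\label{kernel}
\frac{|\Lambda(\varphi)(x,y)|}{\sqrt{xy}}
\le\min\Big\{\frac{4\|\varphi\|_\infty}{\sqrt{xy}},\
\sqrt{\frac yx}\,\osc_{[0,2x]}\varphi'\Big\}.
\end{equation}
Also $|\mathcal L_0(\varphi)(x)|\le4\|\varphi\|_\infty x$. For $g\ge0$ it follows that
\begin{equation}\label{Qbound}
\begin{aligned}
|\Qq(\varphi,g)|&\le2\|\varphi'\|_\infty M_0(g)^2,\\
|\Ql(\varphi,g)|&\le4\|\varphi\|_\infty\sqrt{M_0(g)M_1(g)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{limit}
Let $g_k$ be positive measures on $(0,\infty)$ that converge vaguely to $g$, with
$M_0(g_k)+M_1(g_k)$ bounded. For $\varphi\in\TT$, the quantities
$\pair{\varphi}{g_k}$, $\Ql(\varphi,g_k)$ and $\Qq(\varphi,g_k)$ converge to their
values at $g$. If $M_\beta(g_k)$ is bounded, then $M_\alpha(g_k)\to M_\alpha(g)$ for
$0<\alpha<\beta$.
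\end{lemma}

\begin{proof}
A vaguely convergent sequence of bounded mass converges against $C_0((0,\infty))$,
the continuous functions that tend to zero at $0$ and at $\infty$. Apply this to
$(1+x)g_k$ and $(1+x^\beta)g_k$, with the functions
\[
\frac{\varphi(x)}{1+x},\qquad\frac{\mathcal L_0(\varphi)(x)}{\sqrt x\,(1+x)},
\qquad\frac{x^\alpha}{1+x^\beta}.
\]
This proves all the claims except the one on $\Qq$. By the Stone--Weierstrass
theorem, $g_k\otimes g_k\to g\otimes g$ against $C_0((0,\infty)^2)$. The kernel
$\Lambda(\varphi)/\sqrt{xy}$ lies in this space. Indeed, if $y\le x$ and its modulus
is at least $\varepsilon>0$, then \eqref{kernel} gives $x\ge\delta$, $y\ge\delta x$
and $xy\le1/\delta$ for some $\delta=\delta(\varepsilon,\varphi)>0$, which confines
$(x,y)$ to a compact subset of $(0,\infty)^2$.
\end{proof}

\begin{lemma}\label{mass}
Let $u(\tau)$, $\tau\ge0$, be positive measures on $(0,\infty)$, not assumed finite,
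with $0<M_1(u(\tau))\le E$. Suppose that for every concave $\varphi\in\TT$ the
function $\pair{\varphi}{u}$ is $C^1$, with derivative at most $-\Ql(\varphi,u)$. Then
\begin{equation}\label{slope}
\sqrt{M_0(u(\tau))}\le\sqrt{M_0(u(\sigma))}+\frac{\sqrt E}2(\tau-\sigma)
\qquad\forall\,\tau\ge\sigma\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Take $\varphi(x)=1-e^{-x/\varepsilon}$. It is increasing and $\varphi(0)=0$, so
$-\mathcal L_0(\varphi)(x)\le x\varphi(x)$. By the Cauchy--Schwarz inequality and
$\varphi^2\le\varphi$,
\[
\frac d{d\tau}\pair{\varphi}{u}\le\pair{\sqrt x\,\varphi}{u}\le\sqrt{E\pair{\varphi}{u}}.
\]
The derivative of $\sqrt{\pair{\varphi}{u}}$ is therefore at most $\sqrt E/2$.
Integrate over $[\sigma,\tau]$ and let $\varepsilon\to0$ by monotone convergence.
\end{proof}

Since $\Lambda(\varphi)\le0$ for concave $\varphi$, the differential inequality
required in Lemma \ref{mass} holds for solutions of \eqref{red}, and also for
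solutions of the truncated equation \eqref{trunc} below.

\section{Existence of solutions $u$ to (\ref{red})}\label{Su}

In this section $g_0$, $N$ and $E$ are those of Theorem \ref{main}.

\begin{theorem}\label{Tu}
There are finite positive measures $u(\tau)$ on $(0,\infty)$, $\tau\ge0$, such that
$\pair{\varphi}{u}\in C^1([0,\infty))$ for $\varphi\in\TT$, and \eqref{red} holds. They
satisfy $M_1(u(\tau))=E$ and \eqref{slope}, and $M_\beta(u)$ is finite and continuous
on $(0,\infty)$ for all $\beta>0$. For $\alpha\ge3$, $\tau>0$, and $C$, $\gamma$ as in
Theorem \ref{main}(iii),
\begin{align}
M_\alpha(u(\tau))^{\frac2{\alpha-1}}&\le M_\alpha(g_0)^{\frac2{\alpha-1}}
+2^\alpha E^{\frac{\alpha+1}{\alpha-1}}\tau,\label{prop}\\
M_\alpha(u(\tau))&\le C\,(1-e^{-\gamma\tau})^{-q}.\label{prod}
\end{align}
For $1<\alpha\le3$ and $0<\sigma<\tau$,
\begin{equation}\label{low}
M_\alpha(u(\tau))-M_\alpha(u(\sigma))\le\int_\sigma^\tau
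\Big(b_\alpha M_{\frac{\alpha-1}2}(u(s))^2-c_\alpha M_{\alpha+\frac12}(u(s))\Big)ds.
\end{equation}
\end{theorem}

\subsection{Truncated problem}

Let $k\in\NN$ be so large that $g_{0,k}=\mathbf 1_{(0,k]}\,g_0$ has energy $E_k>0$.
Denote by $B_k$ the Banach space of real Radon measures on $(0,2k]$ with finite norm
$\|u\|=\int x\,d|u|$, and put $\hat u=\mathbf 1_{[1/k,k]}\,u$. A Borel function
$\varphi$ on $[0,2k]$ is called admissible if $|\varphi(x)|\le cx$ for some $c$. The
elements of $\TT$ and the powers $x^\alpha$, $\alpha\ge1$, are admissible.

\begin{lemma}\label{Ltrunc}
There is $u_k\in C^1([0,\infty),B_k)$ with $u_k\ge0$, $u_k(0)=g_{0,k}$ and
$M_1(u_k)=E_k$ such that, for all admissible $\varphi$,
\begin{equation}\label{trunc}
\frac d{d\tau}\pair{\varphi}{u_k}=\Qq(\varphi,\hat u_k)-\Ql(\varphi,u_k).
\end{equation}
\end{lemma}

\begin{proof}
Define a measure $J(u)$ on $(0,2k]$ by
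$\pair{\varphi}{J(u)}=\Qq(\varphi,\hat u)-\Ql(\varphi,u)$. If $|\varphi(x)|\le x$, then
\[
\frac{|\Lambda(\varphi)|}{\sqrt{xy}}\le4k^2xy\ \text{ on }[1/k,k]^2,\qquad
\frac{|\mathcal L_0(\varphi)|}{\sqrt x}\le2\sqrt{2k}\,x\ \text{ on }(0,2k].
\]
Thus $J$ is the sum of a bounded quadratic map and a bounded linear map of $B_k$.
It is Lipschitz on the closed, bounded, convex set
\[
X=\{u\in B_k:\ u\ge0,\ M_1(u)=E_k\}.
\]
Let $u\in X$ and $\varphi\ge0$. Then $\Lambda(\varphi)\ge-2\varphi(x)-2\varphi(y)$,
$\mathcal L_0(\varphi)\le x\varphi(x)$ and $M_0(\hat u)\le kE$, so that
\[
\pair{\varphi}{J(u)}\ge-\lambda\pair{\varphi}{u},\qquad\lambda=4k^2E+\sqrt{2k}.
\]
Moreover $\pair{x}{J(u)}=0$. Hence $P(u)=u+J(u)/\lambda$ maps $X$ into $X$, with some
Lipschitz constant $L$. The right hand side of
\[
u(\tau)=e^{-\lambda\tau}g_{0,k}+\int_0^\tau\lambda e^{-\lambda(\tau-\sigma)}P(u(\sigma))\,d\sigma
\]
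is an average of elements of $X$, so it defines a map of $C([0,\infty),X)$ into
itself. For the complete metric $\sup_\tau e^{-2\lambda L\tau}\|u(\tau)-\tilde u(\tau)\|$
this map has Lipschitz constant at most $1/2$. Its fixed point solves $u'=J(u)$.
\end{proof}

\begin{lemma}\label{Lmom}
The measures $u_k$ satisfy \eqref{slope} and \eqref{prop}--\eqref{low}.
\end{lemma}

\begin{proof}
Lemma \ref{mass} gives \eqref{slope}. Now take $\varphi=x^\alpha$ in \eqref{trunc}, and
use Lemma \ref{powers} together with $\hat u_k\le u_k$. For $1<\alpha\le3$ this
gives \eqref{low}.

For $\alpha\ge3$ put $M=M_\alpha(u_k)>0$. As $E_k\le E$, H\"older's inequality gives
$M^{1+1/q}\le E^{1/q}M_{\alpha+1/2}(u_k)$, and therefore
\begin{equation}\label{ode}
M'\le K_\alpha E^{2-\theta}M^\theta-c_\alpha E^{-1/q}M^{1+1/q}.
\end{equation}
We have $1-\theta=2/(\alpha-1)=4/q$ and
$K_\alpha\le(1+\theta)2^\alpha\le(\alpha-1)2^{\alpha-1}$. Dropping the last term in
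\eqref{ode} yields $(M^{1-\theta})'\le2^\alpha E^{2-\theta}$, which implies \eqref{prop}.
In terms of $v=(C/M)^{1/q}$, the full inequality \eqref{ode} reads
\[
v'\ge\gamma\big(1-(C_*/C)^{5/q}\,v^5\big).
\]
Since $C\ge C_*$, we get $v'\ge\gamma(1-v)$ wherever $v<1$. The function
$e^{\gamma\tau}(1-v)_+$ is then nonincreasing, and it is at most $1$ at $\tau=0$. So
$v\ge1-e^{-\gamma\tau}$, which is \eqref{prod}.
\end{proof}

\subsection{Proof of Theorem \ref{Tu}}

\begin{proof}
By \eqref{slope}, $M_0(u_k(\tau))\le(\sqrt N+\sqrt E\,\tau/2)^2$. By \eqref{Qbound}, for
each $\varphi\in\TT$ the functions $\pair{\varphi}{u_k}$ are then bounded and Lipschitz
on bounded intervals, uniformly in $k$. Apply the Arzel\`a--Ascoli theorem and a
diagonal argument to a countable subset of $C^1_c((0,\infty))$ that is dense in
$C_0((0,\infty))$. This gives a subsequence along which, for every $\tau\ge0$,
$u_k(\tau)$ converges vaguely to a positive measure $u(\tau)$. The limit is vaguely
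continuous in $\tau$, and $u(0)=g_0$. By lower semicontinuity it satisfies the same
bound on $M_0$, as well as $M_1(u)\le E$, \eqref{prop} and \eqref{prod}.

The measures $\hat u_k(\tau)$ also converge vaguely to $u(\tau)$. We integrate
\eqref{trunc} in time and pass to the limit by Lemma \ref{limit}, \eqref{Qbound} and
dominated convergence:
\[
\pair{\varphi}{u(\tau)}=\pair{\varphi}{g_0}+\int_0^\tau\Q(\varphi,u(\sigma))\,d\sigma
\qquad\forall\varphi\in\TT.
\]
The integrand is continuous by Lemma \ref{limit}. Hence $\pair{\varphi}{u}$ is $C^1$
and \eqref{red} holds.

By \eqref{prod} and the bound on $M_0$, each moment of positive order of $u_k$ and of
$u$ is bounded on compact subsets of $\{\tau>0\}$, uniformly in $k$. By Lemma
\ref{limit}, for all $\beta>0$ and $\tau>0$ we have
$M_\beta(u_k(\tau))\to M_\beta(u(\tau))$, and $M_\beta(u)$ is continuous at $\tau$. In
particular $M_1(u(\tau))=\lim E_k=E$, and \eqref{low} passes to the limit by dominated
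convergence. Finally, Lemma \ref{mass} applied to $u$ gives \eqref{slope}.
\end{proof}

\section{Existence of solutions $G$, proof of Theorem \ref{main}}\label{SG}

Let $u$ be given by Theorem \ref{Tu}, and set $\nu(\tau)=N-M_0(u(\tau))$. This function
is upper semicontinuous, hence Borel, and $\nu(0)=n_0>0$. It might jump or become
negative. The next lemma shows that it cannot reach zero in a finite physical time $t$.

\begin{lemma}\label{clock}
There is a strictly increasing Lipschitz function $t\mapsto\tau(t)$ on $[0,\infty)$
with $\tau(0)=0$, such that $\nu(\tau(t))>0$ for all $t$ and $\tau'(t)=\nu(\tau(t))$
for a.e.\ $t$.
\end{lemma}

\begin{proof}
Put $d=\sqrt N-\sqrt{M_0(u)}$. Then $d(0)>0$, and by \eqref{slope},
\[
d(\tau)\ge d(\sigma)-\frac{\sqrt E}2(\tau-\sigma)\qquad\forall\,\tau\ge\sigma\ge0.
\]
Let $\tau_*=\sup\{\tau\ge0:\inf_{[0,\tau]}d>0\}$. The inequality shows that
$\tau_*\in(0,\infty]$, and that $\tau_*\ge\sigma+2d(\sigma)/\sqrt E$ for every
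$\sigma<\tau_*$. On $[0,\tau_*)$ we have $\sqrt N\,d\le\nu\le2\sqrt N\,d$. Therefore
$1/\nu$ is locally bounded on $[0,\tau_*)$, and
\[
0<\nu(\sigma)\le\min\big\{N,\ \sqrt{NE}\,(\tau_*-\sigma)\big\}\qquad\forall\sigma\in[0,\tau_*).
\]
Whether $\tau_*$ is finite or not, it follows that
$\xi(\tau)=\int_0^\tau d\sigma/\nu(\sigma)$ is an increasing, locally Lipschitz
bijection from $[0,\tau_*)$ onto $[0,\infty)$. Its inverse $\tau(t)$ is Lipschitz with
constant $N$. Outside a null set $Z$ we have $\xi'=1/\nu$, and so
$\tau'(t)=\nu(\tau(t))$ outside the null set $\xi(Z)$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{main}]
Define
\[
g(t)=u(\tau(t)),\qquad n(t)=\nu(\tau(t))>0,\qquad G(t)=n(t)\delta_0+g(t).
\]
Then $G(0)=G_0$, $\tau(t)=\int_0^tn(s)\,ds$, and (i) holds. For $\varphi\in C^1_b$,
\[
\pair{\varphi}{G(t)}=N\varphi(0)+\pair{\varphi-\varphi(0)}{u(\tau(t))}.
\]
The right hand side is a $C^1$ function of $\tau(t)$, so it is locally Lipschitz in
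$t$. Since $\Q(1,g)=0$, equation \eqref{red} and the chain rule give \eqref{weak} at
every $t$ where $\tau'(t)=n(t)$. Thus $G$ satisfies Definition \ref{def}.

The measure $(1+x^\alpha)G(t)$ is continuous in $t$ against $C^1_c([0,\infty))$. Its
total mass is continuous on $[0,\infty)$ if $\alpha=1$, and on $(0,\infty)$ for all
$\alpha\ge1$. It is therefore narrowly continuous on these intervals, which is
\eqref{cont}. Properties (ii) and (iii) follow from \eqref{prop} and \eqref{prod},
because $2^\alpha\le\alpha2^{\alpha-1}$.

Finally let $1<\alpha\le3$. On the range of $\tau(\cdot)$ we have $M_0(u)\le N$ and
$M_1(u)=E$. By H\"older's inequality,
\[
M_{\frac{\alpha-1}2}(u)^2\le N^{3-\alpha}E^{\alpha-1},\qquad
M_{\alpha+\frac12}(u)\ge N^{\frac12-\alpha}E^{\alpha+\frac12}.
\]
On that range the integrand in \eqref{low} is thus at most
\[
N^{\frac12-\alpha}E^{\alpha-1}\big(b_\alpha N^{5/2}-c_\alpha E^{3/2}\big),
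\]
which is negative under the hypothesis of (iv). As $\tau(t)$ is strictly increasing,
(iv) follows.
\end{proof}

\section{Appendix}

\subsection{Powers as test functions}

\begin{lemma}\label{powers}
Let $\alpha>1$ and let $g$ be a positive measure on $(0,\infty)$. With the constants
\eqref{bc} and \eqref{tqK}, $\Ql(x^\alpha,g)=c_\alpha M_{\alpha+1/2}(g)$ and
\[
\Qq(x^\alpha,g)\le\begin{cases}
b_\alpha\,M_{(\alpha-1)/2}(g)^2&\text{if }1<\alpha\le3,\\[2pt]
K_\alpha\,M_1(g)^{2-\theta}M_\alpha(g)^\theta&\text{if }\alpha\ge3.
\end{cases}
\]
\end{lemma}

\begin{proof}
The identity follows from $\mathcal L_0(x^\alpha)=c_\alpha x^{\alpha+1}$. For $0<z<1$,
Taylor's formula gives
\begin{multline*}
\frac{(1+z)^\alpha+(1-z)^\alpha-2}{z^2}\\
=\alpha(\alpha-1)\int_0^1(1-s)\big[(1+sz)^{\alpha-2}+(1-sz)^{\alpha-2}\big]ds.
\end{multline*}
The derivative of the bracket in $z$ has the sign of $(\alpha-2)(\alpha-3)$. The
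quotient is therefore at most its limit at $z=0$ if $2<\alpha<3$, and at most its
limit at $z=1$ otherwise. In both cases this limit is $b_\alpha$. Taking $z=y/x$,
\[
0\le\frac{\Lambda(x^\alpha)(x,y)}{\sqrt{xy}}\le b_\alpha\,x^{\alpha-5/2}y^{3/2}
\qquad\text{for }0<y\le x.
\]
If $\alpha\le3$, the right hand side is at most $b_\alpha(xy)^{(\alpha-1)/2}$, and the
first bound follows. If $\alpha\ge3$, it is at most
\[
b_\alpha\,xy\,x^{\alpha-3}\le b_\alpha\,xy\,(x^{\alpha-1}+y^{\alpha-1})^\theta.
\]
The last expression is symmetric. H\"older's inequality for the measure
$xy\,dg(x)\,dg(y)$ bounds its integral by
$b_\alpha(M_1^2)^{1-\theta}(2M_1M_\alpha)^\theta$, which is the second bound.
\end{proof}

\subsection{Comparison of constants}

The next lemma is used only in Remark \ref{constants}.

\begin{lemma}\label{compare}
Let $\alpha\ge3$. The positive root $C$ of \eqref{root} satisfies $C\ge C_*$ if
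$\kappa\ge2$. The same is true for $\kappa=1$ if $\alpha\ge4$ or $E\ge1/3$.
\end{lemma}

\begin{proof}
The inequality $C\ge C_*$ can be written
$C^{(2\alpha-1)/q}\ge(K_\alpha/c_\alpha)E^{(2\alpha+3)/q}C^\theta$. By \eqref{root} it is
equivalent to $K_\alpha C^\theta\le\kappa\,2^{\alpha-2}(\alpha-1)(1+C)$. Since
$K_\alpha C^\theta\le2^\alpha(2C)^\theta\le2^\alpha(1-\theta+2\theta C)$, it is enough that
\[
8+8(\alpha-3)C\le\kappa(\alpha-1)^2(1+C).
\]
We have $(\alpha-1)^2-8(\alpha-3)=(\alpha-5)^2\ge0$. The condition therefore holds when
$\kappa\ge1$ and $\kappa(\alpha-1)^2\ge8$. This covers $\kappa\ge2$, and $\kappa=1$ with
$\alpha\ge4$.

Now let $\kappa=1$ and $E\ge1/3$. The coefficient of $1+C$ in \eqref{root} is at least
$8\cdot3^{-9/4}>1/2$, and $C^{1+1/q}/(1+C)$ is increasing in $C$, so $C>1$. The right
hand side of the condition then exceeds the left by
\[
(\alpha-1)^2-8+(\alpha-5)^2C\ge2(\alpha-3)^2\ge0.\qedhere
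\]
\end{proof}

\end{document}
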